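\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trdeg}{tr.deg}

\title{Differential-difference independence of the\\ Riemann zeta function over small functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Riemann zeta function satisfies no nontrivial algebraic differential-difference equation with meromorphic coefficients $\phi$ of characteristic $T(r,\phi)=o(r\log r)$. This replaces the condition $o(r)$ of Chiang and Feng by the best possible one. The result holds jointly for automorphic $L$-functions, and the coefficients may also involve the gamma function.
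\end{abstract}

\section{Introduction}

The Riemann zeta function $\zeta(s)$ and Euler's function $\Gamma(s)$ are the classical examples of functions that solve no algebraic differential equation over $\C(s)$. For $\Gamma$ this is due to H\"older \cite{Ho}, and Bank and Kaufman \cite{BK} later allowed meromorphic coefficients of slow growth. For $\zeta$ it was stated by Hilbert, and Ostrowski \cite{Os} proved a version in which real shifts of the variable may also occur. Under shifts the two functions behave differently: $\Gamma(s+1)=s\Gamma(s)$, while $\zeta$ obeys no such law.

Growth is measured by the Nevanlinna characteristic $T(r,\phi)=m(r,\phi)+N(r,\phi)$. Here $m(r,\phi)$ is the mean of $\log^+|\phi|$ on $|s|=r$, and $N(r,\phi)$ is the integrated counting function of the poles; see \cite{Ha}. Chiang and Feng \cite{CF} proved the following.

\begin{theoremA}
If $s_0,\dots,s_m$ are distinct complex numbers, then $\zeta(s+s_0),\dots,\zeta(s+s_m)$ are algebraically independent over the field of meromorphic functions $\phi$ with $T(r,\phi)=o(r)$.
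\end{theoremA}

Nagoshi \cite{Na} proved independence over the same field for the derivatives and real shifts of an automorphic $L$-function. Cimpoea\c s and Nicolae \cite{CN} treated Artin $L$-functions, with coefficients of order less than one. L\"u showed that $T(r,\phi)=o(r)$ is needed only along a fixed sequence of radii, and this is the weakest growth condition we have found in the literature. We take L\"u's result from the recent account of Yoshikawa \cite[Remark 1.4]{Yo}. That account also describes a different line of work, not pursued here, in which the coefficients involve Dirichlet series supported on thin sets of primes.

Theorem A rests on a lemma saying that convergent Dirichlet series which are linearly independent over $\C$ remain so over the functions of characteristic $o(r)$. That lemma is false for $O(r)$, as the series $1$ and $2^{-s}$ show. On the other hand (see \cite[Chapter 7]{St}),
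\begin{equation}\label{Tzeta}
T(r,\zeta)=\frac1\pi\, r\log r+O(r),
\end{equation}
so many functions that are small compared with $\zeta$ lie beyond its reach. We close this gap.

By an \emph{algebraic differential-difference equation} for $y_1,\dots,y_J$ we mean an identity
\begin{equation}\label{eq}
\sum_{i=1}^N\phi_i(s)M_i(s)=0,
\end{equation}
where the $M_i$ are formally distinct monomials in the expressions $y_j^{(k)}(s+a)$, with $1\le j\le J$, $k\ge0$, $a\in\C$. The monomial $1$ is allowed. The equation is \emph{nontrivial} if some coefficient $\phi_i$ is not identically zero.

\begin{theorem}\label{thm1}
If $\zeta$ satisfies a nontrivial equation \eqref{eq} with coefficients meromorphic in $\C$, then
\begin{equation}\label{liminf}
\liminf_{r\to\infty}\ \frac{1}{r\log r}\sum_{i=1}^NT(r,\phi_i)>0.
\end{equation}
\end{theorem}

Together with \eqref{Tzeta} this gives

\begin{corollary}\label{cor1}
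The function $\zeta$ satisfies no nontrivial algebraic differential-difference equation whose coefficients are small functions of $\zeta$, that is, satisfy $T(r,\phi)=o(T(r,\zeta))$ outside a set of radii of finite measure.
\end{corollary}

Here $o$ cannot be replaced by $O$. Indeed $\zeta$ solves $y(s+1)=\phi(s)y(s)$ with $\phi(s)=\zeta(s+1)/\zeta(s)$, and $T(r,\phi)=O(r\log r)$.

Our proof applies to several Euler products at once and to a larger field of coefficients. Let $\Lambda$ be the von Mangoldt function, and let
\[
L_j(s)=\exp\sum_{n\ge2}\frac{b_j(n)\Lambda(n)}{n^s\log n}\qquad(1\le j\le J).
\]
We call $L_1,\dots,L_J$ an \emph{orthonormal system} if the following two conditions hold.
\begin{enumerate}
\item[(a)] $b_j(n)\ll n^\theta$ for some $\theta$ with $0\le\theta<1/2$.
\item[(b)] The series $S_{jj'}(s)=\sum_n b_j(n)\overline{b_{j'}(n)}\Lambda(n)n^{-s}$ converge absolutely for $\re s>1$, and for every real $\tau$,
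\[
\lim_{\delta\to0+}\delta\, S_{jj'}(1+\delta+i\tau)=
\begin{cases}1&\text{if $j=j'$ and $\tau=0$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
Condition (b) is a form of Selberg's orthonormality \cite{Se}. By Cauchy's inequality it makes the series for $\log L_j$ absolutely convergent for $\re s>1$. No analytic continuation is assumed.

The function $\zeta$ alone is an orthonormal system, since it has a simple pole at $1$ and no zero on $\re s=1$. So are the Artin $L$-functions of distinct irreducible characters of a Galois group over $\mathbb Q$. So are the $L$-functions of unitary cuspidal automorphic representations of groups $GL_m(\mathbb A_{\mathbb Q})$, provided no two differ by a twist $|\det|^{i\tau}$. These examples are checked in Section 4.

Fix a sequence $r_\nu\to\infty$, and let $K$ be the field of meromorphic functions $\phi$ on $\C$ such that
\begin{equation}\label{K}
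T(Cr_\nu,\phi)=o(r_\nu\log r_\nu)\quad\text{as $\nu\to\infty$, for every fixed $C\ge1$}.
\end{equation}
It contains every $\phi$ with $T(r,\phi)=o(r\log r)$. Let $K^*\supset K$ be the field generated by the derivatives and shifts of all those meromorphic functions on $\C$ that satisfy a nontrivial algebraic differential-difference equation with coefficients in $K$.

\begin{theorem}\label{thm2}
Let $L_1,\dots,L_J$ be an orthonormal system. Then the functions
\[
L_j^{(k)}(s+a)\qquad(1\le j\le J,\ k\ge0,\ a\in\C)
\]
are algebraically independent over $K^*$. In particular, \eqref{liminf} holds for every nontrivial equation \eqref{eq} for $L_1,\dots,L_J$ with coefficients meromorphic in $\C$.
\end{theorem}

Relations are understood in the field $\mathcal M$ of functions meromorphic in some right half-plane, two functions being identified if they agree far enough to the right. The definition of $K^*$ gives at once

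\begin{corollary}\label{cor2}
The functions $\zeta^{(k)}(s+a)$ are algebraically independent over the field generated by the meromorphic functions of characteristic $o(r\log r)$, the derivatives and shifts of $\Gamma$, all periodic meromorphic functions, and all meromorphic solutions of nontrivial algebraic differential equations over $\C(s)$.
\end{corollary}

This contains the conjecture of Markus \cite{Ma} that $\zeta$ satisfies no nontrivial algebraic differential equation with coefficients in $\C[\Gamma,\Gamma',\dots]$. Partial results on that conjecture are in \cite{HL,LY,WLL}. Theorem \ref{thm2} also has a consequence for zeros.

\begin{corollary}\label{cor3}
Let $\pi\not\cong\pi'$ be unitary cuspidal automorphic representations of $GL_m(\mathbb A_{\mathbb Q})$ and $GL_{m'}(\mathbb A_{\mathbb Q})$. For all large $r$, the quotient $L(s,\pi)/L(s,\pi')$ has $\gg r\log r$ distinct zeros and poles with $0\le\re s\le1$ and $|\im s|\le r$.
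\end{corollary}

Bombieri and Perelli \cite{BP} obtained a bound of this order, counting multiplicities, under a zero-density hypothesis. No such hypothesis is used here.

The idea of the proof is as follows. At most heights $t\in[T,2T]$, a vector of coefficients of characteristic $o(r\log r)$ keeps nearly the same direction over distances slightly greater than $1/\log T$. On this scale, next to the critical line, the partial sums of the series $L_j'/L_j$ fluctuate like independent Gaussian functions. They therefore cannot nearly satisfy a relation with constant coefficients. We truncate the given relation in the half-plane of absolute convergence, and use the maximum principle to carry the smallness of the error towards the critical line.

The Gaussian behaviour of sums over primes goes back to Selberg. Its joint form is used in \cite{BH,BP}, a mesoscopic form is in \cite{BoK}, and our moment comparison is the usual one, as in \cite{RS}. The potential theory is classical \cite{Ra}, and Lemma \ref{count} is a dimension count in the manner of Kolchin \cite{Ko}. The new step is the local estimate of Theorem \ref{thm3}.

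\section{A local estimate: shifts with equal real parts}

Fix an orthonormal system and a finite set $V$ of triples $v=(j,a,k)$ with $1\le j\le J$, $\re a\ge2$ and $k\ge0$. Put
\[
g_v(s)=-\Big(\frac{L_j'}{L_j}\Big)^{(k)}\big(s+a+\tfrac12\big)=\sum_{n\ge2}\frac{b_j(n)\Lambda(n)(-\log n)^k}{n^{s+a+1/2}},
\]
and let $g_v^X$ be the partial sum over $n\le X$. Write $g=(g_v)_{v\in V}$ and $g^X=(g_v^X)_{v\in V}$. Absolute convergence gives
\begin{equation}\label{tail}
g(z+it)=O(1),\qquad g^X(z+it)=g(z+it)+O(X^{-1/4})\qquad(|z|\le1,\ t\in\mathbb R).
\end{equation}

Fix distinct monomials $m_1,\dots,m_N$ on $\C^V$, put $m=(m_1,\dots,m_N)$, and fix $R>\max_{v\in V}\re a$. On $\C^N$ we use the Euclidean norm and the bilinear product $c\cdot m=\sum c_im_i$. For a holomorphic map $c$ we write $\|c\|_r=\max_{|z|\le r}\|c(z)\|$.

The parameter $T$ runs through an arbitrary sequence tending to infinity. ``For almost all $t$'' means for all $t\in[T,2T]$ outside a set of measure $o(T)$. Implied constants may depend on the data just fixed, but never on $T$, $t$ or $c$.

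\begin{theorem}\label{thm3}
Let $\eps=\eps(T)>0$ tend to zero. There exist $\eta=\eta(T)\to0$ and sets $E_T\subset[T,2T]$ of measure $o(T)$ with the following property. If $t\in[T,2T]\setminus E_T$, and $c$ is a holomorphic map from a neighbourhood of $|z|\le R$ to $\C^N$ with $\|c\|_R\le T^\eps\|c\|_1$, then
\begin{equation}\label{local}
\max_{|z|\le1}\big|c(z)\cdot m(g(z+it))\big|\ge T^{-\eta}\|c\|_1 .
\end{equation}
\end{theorem}

Note that $E_T$ and $\eta$ do not depend on $c$. In this section we prove Theorem \ref{thm3} under the assumption
\begin{equation}\label{rho}
\re a=\rho\quad\text{for all }(j,a,k)\in V.
\end{equation}
We need two lemmas, and the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}:
\begin{equation}\label{mvt}
\int_T^{2T}\Big|\sum_{n\le X}\alpha_nn^{-it}\Big|^2dt\ll(T+X)\sum_{n\le X}|\alpha_n|^2.
\end{equation}
For $v=(j,a,k)$ put $\beta_v(n)=b_j(n)n^{-i\im a}$.

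\begin{lemma}\label{abel}
Assume \eqref{rho}. Let $v=(j,a,k)$ and $v'=(j',a',k')$ belong to $V$, let $h\ge0$ be an integer, and let $w>0$. As $\delta\to0+$,
\[
\delta\sum_n\frac{\beta_v(n)\overline{\beta_{v'}(n)}\Lambda(n)(\delta\log n)^h}{n^{1+\delta w}}\longrightarrow
\begin{cases}\displaystyle\int_0^\infty y^he^{-wy}\,dy&\text{if }(j,a)=(j',a'),\\[2mm] 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\tau=\im(a-a')$. By Cauchy's inequality and (b), the functions $w\mapsto\delta S_{jj'}(1+\delta w+i\tau)$ are locally uniformly bounded in $\re w>0$ as $\delta\to0+$. For real $w$ they tend to $1/w$ in the first case and to $0$ in the second. By Vitali's theorem the convergence is locally uniform, so we may differentiate $h$ times.
\end{proof}

\begin{lemma}\label{gauss}
Assume \eqref{rho}. Let $X=X(T)$ and $\delta=\delta(T)>0$ satisfy
\[
\log X=o(\log T),\qquad\delta\to0,\qquad\delta\log X\to\infty .
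\]
Put $Y_v=\delta^{k+1}g_v^X$ for $v=(j,a,k)$, and $Y=(Y_v)_{v\in V}$. Put $x_l=-\rho+(l+1)\delta$ for $1\le l\le N$, and
\[
\Delta(t)=\det\big(m_i(Y(x_l+it))\big)_{1\le l,i\le N}.
\]
\begin{enumerate}
\item[\rm(i)] $\int_T^{2T}\|Y(z+it)\|^2dt\ll T$, uniformly for $\re z\ge-\rho+\delta$.
\item[\rm(ii)] If $A=A(T)\to\infty$, then $|\Delta(t)|\ge1/A$ for almost all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{mvt}, the inequality $\Lambda(n)\le\log n$, and Lemma \ref{abel} with $h=2k+1$ and $w=2$.

For (ii), let $t$ be uniformly distributed in $[T,2T]$, and put $Z=(Y_v(x_l+it))_{v,l}$. Then $\Delta$ is a fixed polynomial in the coordinates of $Z$. It is not the zero polynomial, because the $m_i$ are linearly independent functions on $\C^V$. It therefore suffices to show that every subsequence of the $T$'s has a further subsequence along which $Z$ converges in law to a Gaussian vector with a density. The limit law of $\Delta$ then has no atom at $0$.

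We have $Z=\sum_{n\le X}\alpha(n)n^{-it}$, where the vector $\alpha(n)$ has coordinates
\[
\alpha_{v,l}(n)=\delta\,\beta_v(n)\Lambda(n)(-\delta\log n)^k\,n^{-1/2-(l+1)\delta}.
\]
Since $y^ke^{-2y}$ is bounded for $y\ge0$, condition (a) gives
\begin{equation}\label{alpha}
\|\alpha(n)\|\ll\delta\,\Lambda(n)\,n^{\theta-1/2}.
\end{equation}
Let $\omega(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle. Extend $\omega$ completely multiplicatively, and put $W=\sum_{n\le X}\alpha(n)\omega(n)$. If $n\ne n'$ and $n,n'\le X^q$, the mean of $(n/n')^{it}$ is $O(X^q/T)$. Hence corresponding mixed moments of order $q$ of $Z$ and $W$ differ by $O_q(X^{2q}/T)=o(1)$.

Next we estimate the covariance of $W$. For a fixed vector $\xi=(\xi_{v,l})$ we have $\E|\xi\cdot W|^2=\sum_{n\le X}|\xi\cdot\alpha(n)|^2$. Lemma \ref{abel} gives
\begin{equation}\label{Q}
\sum_{n=p^h}h\,|\xi\cdot\alpha(n)|^2\longrightarrow
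Q(\xi):=\sum_{(j,a)}\int_0^\infty\Big|\sum_{k,l}\xi_{(j,a,k),l}(-y)^ke^{-(l+1)y}\Big|^2y\,dy,
\end{equation}
where the left side is summed over all prime powers and we have used $h\Lambda(n)=\log n$. The form $Q$ is positive definite, since the functions $y^ke^{-(l+1)y}$ are linearly independent.

The terms $n>X$ contribute $O(X^{-2\delta}\|\xi\|^2)=o(1)$ to the left side of \eqref{Q}, by Lemma \ref{abel} and the inequality $n^{-4\delta}\le X^{-2\delta}n^{-2\delta}$. Fix an integer $h_0\ge1/(1-2\theta)$. By \eqref{alpha}, the terms with $h>h_0$ contribute $O(\delta^2\|\xi\|^2)=o(1)$. Therefore
\[
h_0^{-1}Q(\xi)-o(1)\le\E|\xi\cdot W|^2\le Q(\xi)+o(1).
\]
We pass to a subsequence along which the covariance matrix converges. Its limit is positive definite. Moreover $\E(\xi\cdot W)^2=0$, so the real covariance matrix also has a positive definite limit.

Finally, $W=\sum_pW_p$, where the vectors $W_p=\sum_{p^h\le X}\alpha(p^h)\omega(p)^h$ are independent and have mean zero. By \eqref{alpha}, $\|W_p\|\ll\delta$ uniformly in $p$. So for $q\ge3$, the cumulant of order $q$ of any fixed real linear form in $W$ is
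\[
\ll_q\sum_p\E\|W_p\|^q\ll_q\delta^{q-2}\,\E\|W\|^2\longrightarrow0 .
\]
Thus the moments of $W$, and with them those of $Z$, converge to the moments of a nondegenerate Gaussian vector. This implies convergence in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} under \eqref{rho}]
We may take $T$ large. Enlarging $\eps$ only strengthens the assertion, so we assume $\eps\ge(\log T)^{-1/2}$. Set
\[
\eta=\eps^{1/2},\qquad X=T^\eta,\qquad\delta=\frac{\eps^{-3/4}}{\log T},\qquad A=\log\frac1\eps .
\]
Then $\delta\to0$ and
\begin{equation}\label{scales}
\delta\log X=\eps^{-1/4},\qquad\delta\,\eps\log T=\eps^{1/4}.
\end{equation}
In particular Lemma \ref{gauss} applies, and we use its notation. Also put $r=\rho-\delta$ and $\tau_0=\min\{1/2,(R-\rho)/2\}$.

\medskip
\emph{Step 1: the exceptional set.} Let $q_l(t)$ be the value at $x_l$ of the Poisson integral, for the disc $|z|<r$, of the function $z\mapsto\log^+\|m(Y(z+it))\|$. We have $\log^+\|m(Y)\|\ll1+\|Y\|$, and the circle $|z|=r$ lies in $\re z\ge-\rho+\delta$. So Lemma \ref{gauss}(i) and Fubini's theorem give $\int_T^{2T}q_l(t)\,dt\ll T$.

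Call $t\in[T,2T]$ \emph{good} if
\begin{equation}\label{good}
|\Delta(t)|\ge1/A,\qquad q_l(t)\le A,\qquad\|m(Y(x_l+it))\|\le A\qquad(1\le l\le N).
\end{equation}
By Lemma \ref{gauss} and Chebyshev's inequality, almost all $t$ are good. Let $E_T$ consist of those $t\in[T,2T]$ for which the set of $\tau\in[0,\tau_0]$ with $t+\tau$ good has measure less than $\tau_0/2$. By Fubini's theorem, $E_T$ has measure $o(T)$.

\medskip
\emph{Step 2: truncation.} Suppose that \eqref{local} fails for some $t\in[T,2T]\setminus E_T$ and some $c$ with $\|c\|_1=1$ and $\|c\|_R\le T^\eps$. Define integers $d_i\ge0$ by $m_i(Y)=\delta^{d_i}m_i(g^X)$, and put
\[
f=(\delta^{-d_i}c_i)_{i\le N},\qquad u=\log\|f\|,
\]
\[
G(z)=f(z)\cdot m(Y(z+it))=c(z)\cdot m(g^X(z+it)).
\]
The function $G$ is holomorphic on $|z|\le R$. By \eqref{tail} and the failure of \eqref{local},
\begin{equation}\label{Gsmall}
|G(z)|\ll X^{-1/4}\qquad(|z|\le1).
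\end{equation}
Since $1\le\delta^{-1}\le\log T$, the subharmonic function $u$ satisfies
\begin{equation}\label{ubounds}
u\le2\eps\log T\ \text{ on }|z|\le R,\qquad u(z_0)\ge0\ \text{ for some }|z_0|\le1 .
\end{equation}
Let $\mu$ be the Riesz measure of $u$, and put $\Omega=\{|z|\le\rho+\tau_0\}$. The Green function of $|z|<R$ with pole at $z_0$ is $\gg1$ on $\Omega$. So the Poisson--Jensen formula at $z_0$ and \eqref{ubounds} give
\begin{equation}\label{mass}
\mu(\Omega)\ll\eps\log T .
\end{equation}

\medskip
\emph{Step 3: choice of a horizontal line.} For $0\le\tau\le\tau_0$ let $B_\tau\subset\Omega$ be the disc $|z-i\tau|<r$. In $B_\tau$ write $u=H_\tau-U_\tau$, where $H_\tau$ is the Poisson integral of $u$ and $U_\tau\ge0$ is the Green potential of $\mu$.

The Green function of $B_\tau$ is at most that of the half-plane $\re z>-r$. For $w$ in this half-plane,
\[
\int_{-\infty}^\infty\log\Big|\frac{x_l+i\tau+\bar w+2r}{x_l+i\tau-w}\Big|\,d\tau=2\pi\min\{x_l+r,\ \re w+r\}\le2\pi l\delta .
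\]
Hence, by \eqref{mass} and \eqref{scales},
\begin{equation}\label{U}
\int_0^{\tau_0}U_\tau(x_l+i\tau)\,d\tau\le2\pi l\delta\,\mu(\Omega)\ll\eps^{1/4}.
\end{equation}

Away from the zeros of $f$, let $f^\#$ be the length of the component of $f'/\|f\|$ orthogonal to $f$. A direct calculation shows that the Laplacian of $u$ is $2(f^\#)^2$ there, so $\iint_\Omega(f^\#)^2\le\pi\mu(\Omega)$. Put $\ell(\tau)=\int_{x_1}^{x_N}f^\#(x+i\tau)\,dx$. By Cauchy's inequality,
\begin{equation}\label{length}
\int_0^{\tau_0}\ell(\tau)^2\,d\tau\le N\delta\,\pi\mu(\Omega)\ll\eps^{1/4}.
\end{equation}

By \eqref{U} and \eqref{length}, the inequalities
\begin{equation}\label{tau}
\ell(\tau)\le\eps^{1/16},\qquad U_\tau(x_l+i\tau)\le1\qquad(1\le l\le N)
\end{equation}
hold outside a set of $\tau$ of measure $O(\eps^{1/8})$. Since $t\notin E_T$, we can fix $\tau\in[0,\tau_0]$ such that \eqref{tau} holds, $t+\tau$ is good, and $f$ has no zero on the segment $[x_1,x_N]+i\tau$. Write $z_l=x_l+i\tau$.

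\medskip
\emph{Step 4: propagation of smallness.} Let $P\ge0$ be the Poisson integral in $B_\tau$ of $\log^+\|m(Y(z+it))\|$, so that $P(z_l)=q_l(t+\tau)$. Everywhere we have $\log|G|\le u+\log^+\|m(Y(z+it))\|$. Therefore
\[
\Psi=\log|G|-H_\tau-P,
\]
which is subharmonic or identically $-\infty$, satisfies $\Psi\le0$ in $B_\tau$.

By \eqref{ubounds}, the harmonic function $2\eps\log T-H_\tau$ is nonnegative in $B_\tau$. It is at most $2\eps\log T$ at $z_0$, because $H_\tau\ge u$. Now $|z_0-i\tau|\le3/2$ and $r\ge7/4$, so Harnack's inequality gives $|H_\tau|\ll\eps\log T$ on $|z-i\tau|\le1/2$. This small disc lies in $|z|\le1$. Since $\eps\log T=o(\log X)$, it follows from \eqref{Gsmall} that $\Psi\le-\frac15\log X$ there.

The maximum principle in the annulus $1/2<|z-i\tau|<r$ now yields
\[
\Psi(z)\le-\frac{\log X}{5}\cdot\frac{\log(r/|z-i\tau|)}{\log2r}.
\]
As $|z_l-i\tau|=r-l\delta$, we get $\Psi(z_l)\le-\gamma\delta\log X=-\gamma\eps^{-1/4}$, with a constant $\gamma>0$ depending only on $\rho$. Using \eqref{good} and \eqref{tau}, we obtain
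\begin{equation}\label{near}
\log\frac{|G(z_l)|}{\|f(z_l)\|}=\Psi(z_l)+U_\tau(z_l)+P(z_l)\le-\gamma\eps^{-1/4}+1+A\le\log\eps .
\end{equation}

\medskip
\emph{Step 5: the determinant.} For $x_1\le x\le x_N$ choose a smooth unit vector $e(x)$ proportional to $f(x+i\tau)$, with its phase adjusted so that $e'(x)$ is orthogonal to $e(x)$. Then $\|e'(x)\|=f^\#(x+i\tau)$. By \eqref{tau}, $\|e(x_l)-e(x_1)\|\le\eps^{1/16}$.

Let $w_l=m(Y(x_l+i(t+\tau)))$. Then $\|w_l\|\le A$ by \eqref{good}, and $|e(x_l)\cdot w_l|\le\eps$ by \eqref{near}. Hence
\[
|e(x_1)\cdot w_l|\ll A\eps^{1/16}\qquad(1\le l\le N).
\]
The matrix with rows $w_l$ thus has all its singular values $O(A)$ and one of them $O(A\eps^{1/16})$. So $|\Delta(t+\tau)|\ll A^N\eps^{1/16}$. Since $A=\log(1/\eps)$, this contradicts $|\Delta(t+\tau)|\ge1/A$ for large $T$.
\end{proof}

\section{Proof of Theorem \ref{thm3} for arbitrary shifts}

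We use induction on the number of values taken by $\re a$ on $V$. The case of one value was settled in Section 2. Otherwise let $\rho$ be the least value. Let $V'$ consist of the triples with $\re a=\rho$, and put $V''=V\setminus V'$. Choose $R_1$ and $R_2$ with
\[
\rho<R_1<R_2<\min_{V''}\re a .
\]
The idea is to absorb the functions indexed by $V''$ into the coefficients.

By adding zero components to $c$, we may assume that the monomials are all the products $m'_\alpha m''_\beta$. Here the $m'_\alpha$ are distinct monomials on $\C^{V'}$, and the $m''_\beta$ are distinct monomials on $\C^{V''}$. Let $c=(c_{\alpha\beta})$ satisfy $\|c\|_1=1$ and $\|c\|_R\le T^\eps$. Using partial sums of length $T$, define $C=(C_\alpha)$ on $|z|\le R$ by
\[
C_\alpha(z)=\sum_\beta c_{\alpha\beta}(z)\,m''_\beta(g^T(z+it)).
\]
By \eqref{tail}, for $|z|\le1$ we have
\begin{align}
C_\alpha(z)&=\sum_\beta c_{\alpha\beta}(z)\,m''_\beta(g(z+it))+O(T^{-1/4}),\label{C1}\\
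c(z)\cdot m(g(z+it))&=\sum_\alpha C_\alpha(z)\,m'_\alpha(g(z+it))+O(T^{-1/4}).\label{C2}
\end{align}
None of the exceptional sets and none of the exponents below depends on $c$.

First we bound $C$ from below. For some $\alpha$, the vector $c_\alpha=(c_{\alpha\beta})_\beta$ has $\|c_\alpha\|_1\ge N^{-1/2}$. Then $\|c_\alpha\|_R\le T^{\eps_1}\|c_\alpha\|_1$, where $\eps_1=\eps+(\log T)^{-1/2}$. The induction hypothesis for $V''$ and \eqref{C1} give $\eta_1\to0$ such that, for almost all $t$,
\begin{equation}\label{Clow}
\|C\|_1\gg T^{-\eta_1}.
\end{equation}

Next we bound $C$ from above. Let $v=(j,a,k)\in V''$. By Cauchy's integral formula, $\max_{|z|\le R_1}|g_v^T(z+it)|^2$ is at most a constant times the mean of $|g_v^T(z+it)|^2$ on $|z|=R_2$. Hence \eqref{mvt} and (b) give
\[
\int_T^{2T}\max_{|z|\le R_1}|g_v^T(z+it)|^2\,dt\ll T\sum_n\frac{|b_j(n)|^2\Lambda(n)^2(\log n)^{2k}}{n^{1+2(\re a-R_2)}}\ll T .
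\]
So for almost all $t$ each of these maxima is at most $\log T$, and then
\begin{equation}\label{Cup}
\|C\|_{R_1}\ll T^\eps(\log T)^{O(1)}.
\end{equation}

By \eqref{Clow} and \eqref{Cup}, there is $\eps_2\to0$ such that $\|C\|_{R_1}\le T^{\eps_2}\|C\|_1$ for almost all $t$. We apply the result of Section 2 to $V'$, with $R_1$ and $\eps_2$ in place of $R$ and $\eps$. It gives $\eta_2\to0$ such that, for almost all $t$,
\[
\max_{|z|\le1}\Big|\sum_\alpha C_\alpha(z)\,m'_\alpha(g(z+it))\Big|\ge T^{-\eta_2}\|C\|_1\gg T^{-\eta_1-\eta_2}.
\]
In view of \eqref{C2}, this proves \eqref{local} with $\eta=\eta_1+\eta_2+(\log T)^{-1/2}$. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor3}}

For fixed $\phi$ and $a$ and large $r$, both $T(r,\phi')$ and $T(r,\phi(\cdot+a))$ are $O(T(2r,\phi)+\log r)$. The first bound follows from the lemma on the logarithmic derivative, and the second from the Ahlfors--Shimizu form of the characteristic; see \cite[Chapters 1 and 2]{Ha}. Hence $K$ is closed under differentiation and shifts.

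\begin{lemma}\label{logder}
For an orthonormal system, the functions $(L_j'/L_j)^{(k)}(s+a)$, with $1\le j\le J$, $k\ge0$, $a\in\C$, are algebraically independent over $K$.
\end{lemma}

\begin{proof}
Suppose not. After replacing $s$ by $s+a_0$ with $a_0$ large and positive, we have a relation
\[
\phi(s)\cdot m(g(s))=0\qquad(\re s>-3/2)
\]
in the notation of Section 2, with $0\ne\phi=(\phi_1,\dots,\phi_N)\in K^N$. Let $h$ be an entire function whose zeros are the poles of the $\phi_i$, each taken with its largest multiplicity. Then $\Phi=h\phi$ is entire. For $r\ge1$, Jensen's formula for $h$ shows that the mean of $\log\|\Phi\|$ on $|s|=r$ is at most $\sum_iT(r,\phi_i)+O(1)$.

Let $\mu$ be the Riesz measure of $\log\|\Phi\|$. By Jensen's formula for subharmonic functions and \eqref{K},
\[
\mu(\{|s|\le3r_\nu\})\ll1+\sum_iT(6r_\nu,\phi_i)=o(r_\nu\log r_\nu).
\]
Let $T$ run through the numbers $r_\nu$, and let $\mu_t$ be the translate of $\mu$ by $-it$, restricted to $|z|<2R$. Fubini's theorem gives $\int_T^{2T}\mu_t(\C)\,dt=o(T\log T)$. So there is a positive $\eps_0=\eps_0(T)\to0$ such that $\mu_t(\C)\le\eps_0\log T$ for almost all $t$.

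For such a $t$, the Riesz decomposition provides a function $F$, holomorphic in $|z|<2R$, such that $c(z)=e^{-F(z)}\Phi(z+it)$ satisfies
\[
\log\|c(z)\|=\int\log|z-w|\,d\mu_t(w).
\]
On $|z|\le R$ the right side is at most $\eps_0\log T\log3R$. Its mean on $|z|=1$ is $\int\log^+|w|\,d\mu_t(w)\ge0$. Thus $\|c\|_1\ge1$ and $\|c\|_R\le T^\eps$, where $\eps=\eps_0\log3R$. For large $T$ we may also take $t$ outside the set $E_T$ of Theorem \ref{thm3}. Then $c(z)\cdot m(g(z+it))$ does not vanish identically on $|z|\le1$, which contradicts the relation.
\end{proof}

It remains to pass from $L_j'/L_j$ to $L_j$, and from $K$ to $K^*$. One count does both.

Let $\mathcal G$ be a finitely generated additive subgroup of $\C$, identified with $\mathbb Z^d$ by the choice of a basis. For $D=(k,a)$ with $k\ge0$ and $a\in\mathcal G$, write $Dy=y^{(k)}(s+a)$. Let $\mathcal B_h$ be the set of those $D$ for which $k$ and all coordinates of $a$ are at most $h$ in absolute value. Then $|\mathcal B_h|=(h+1)(2h+1)^d$. So $|\mathcal B_{h+q}|\sim|\mathcal B_h|$ as $h\to\infty$ with $q$ fixed.

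\begin{lemma}\label{count}
Let $y_1,\dots,y_J\in\mathcal M$. Suppose that the family $(Dy_j)$, with $D\in\mathcal B_q$ and $1\le j\le J$, satisfies a nontrivial polynomial relation with coefficients $\psi_1,\dots,\psi_N\in\mathcal M$. Let $F$ be a subfield of $\mathcal M$ containing $D\psi_i$ for all $D\in\mathcal B_h$ and all $i$. Then
\[
\trdeg_F F(Dy_j:\ D\in\mathcal B_{h+q},\ 1\le j\le J)\le J|\mathcal B_{h+q}|-|\mathcal B_h| .
\]
\end{lemma}

\begin{proof}
Order the formal variables $(D,j)=(k,a,j)$ lexicographically. Consider the nonzero polynomials over $\mathbb Z[\psi_1,\dots,\psi_N]$, in the variables with $D\in\mathcal B_q$, that vanish at $y=(Dy_j)$. Choose one, $P$, of least total degree. It is not constant. Let $(D_0,j_0)$ be its largest variable, and let $S$ be the partial derivative of $P$ in that variable. By minimality, $S(y)\ne0$.

Apply $D=(k,a)\in\mathcal B_h$ to the identity $P(y)=0$. The result is a polynomial relation over $F$ in variables from $\mathcal B_{h+q}$. Its largest variable is $(D+D_0,j_0)$. Its partial derivative in that variable, evaluated at $y$, is the shift of $S(y)$ by $a$, which is not zero. So $(D+D_0)y_{j_0}$ is algebraic over the field generated over $F$ by the functions corresponding to smaller variables from $\mathcal B_{h+q}$. These $|\mathcal B_h|$ generators can therefore be discarded without changing the transcendence degree.
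\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Suppose that $L_1,\dots,L_J$ satisfy a nontrivial equation with coefficients $\psi_1,\dots,\psi_N\in K^*$. The $\psi_i$ are rational over $K$ in derivatives and shifts of finitely many functions $u_1,\dots,u_n$, each of which satisfies a nontrivial equation over $K$. Choose $\mathcal G$ and $q\ge1$ so that all these equations and rational expressions involve only operators from $\mathcal B_q$.

The field $F_h=K(Du_l:\ D\in\mathcal B_{h+q},\ l\le n)$ contains $D\psi_i$ for every $D\in\mathcal B_h$. Lemma \ref{count}, applied to each $u_l$ separately with $F=K$, gives
\[
\trdeg_KF_h\le n(|\mathcal B_{h+q}|-|\mathcal B_h|)=o(|\mathcal B_h|).
\]
Now apply Lemma \ref{count} to $L_1,\dots,L_J$ with $F=F_h$. We obtain
\[
\trdeg_KF_h(DL_j:\ D\in\mathcal B_{h+q},\ j\le J)\le(J-1+o(1))|\mathcal B_h| .
\]
But this field contains the $J|\mathcal B_h|$ functions $D(L_j'/L_j)$ with $D\in\mathcal B_h$. They are algebraically independent over $K$ by Lemma \ref{logder}. For large $h$ this is a contradiction, and the first assertion of Theorem \ref{thm2} follows.

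Suppose next that \eqref{liminf} fails for some nontrivial equation. Then there are $r'_\nu\to\infty$ and positive $\eps_\nu\to0$ with $\sum_iT(r'_\nu,\phi_i)\le\eps_\nu r'_\nu\log r'_\nu$. Put
\[
\lambda_\nu=\min\{\eps_\nu^{-1/2},\,(r'_\nu)^{1/2}\},\qquad r_\nu=r'_\nu/\lambda_\nu .
\]
Both $\lambda_\nu$ and $r_\nu$ tend to infinity. For fixed $C$ and large $\nu$,
\[
T(Cr_\nu,\phi_i)\le T(r'_\nu,\phi_i)\le2\eps_\nu^{1/2}\,r_\nu\log r_\nu .
\]
So all the $\phi_i$ lie in the field $K$ attached to $(r_\nu)$, contrary to the first assertion. This completes the proof of Theorem \ref{thm2}. Theorem \ref{thm1} is the case $J=1$, $L_1=\zeta$.
\end{proof}

We now check the examples of Section 1. Under (a), finitely many primes contribute to $S_{jj'}$ a function holomorphic for $\re s>2\theta$. So ramified primes may be ignored in (b).

For Artin $L$-functions the $b_j$ are bounded. Apart from the ramified primes, $S_{jj'}$ is $-L'/L(s,\chi_j\overline{\chi_{j'}})$. This $L$-function has no zero or pole on $\re s=1$, except for a pole of order $\langle\chi_j,\chi_{j'}\rangle$ at $s=1$; see \cite[Chapter 5]{IK}. This gives (b).

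For unitary cuspidal $\pi$ and $\pi'$ we use three standard facts.
\begin{itemize}
\item The local parameters of $L(s,\pi)$ at $p$ have modulus at most $p^{1/2-1/(m^2+1)}$ \cite[\S2 and Appendix]{RuS}.
\item The Rankin--Selberg product $L(s,\pi\times\tilde\pi')$, taken over the unramified primes, converges absolutely for $\re s>1$, continues meromorphically, and has no zero on $\re s=1$. It has a pole at $1+i\tau$ exactly when $\pi'\cong\pi\otimes|\det|^{i\tau}$, and the pole is simple \cite{JS,Sh}.
\item $L(s,\pi)$ is meromorphic of finite order, with at most one pole. It has $O(r\log r)$ zeros in $|s|\le r$, of which $O(r)$ lie outside the strip $0\le\re s\le1$ \cite[Chapter 5]{IK}.
\end{itemize}
The first fact gives (a). The second gives (b), since $\pi\not\cong\pi\otimes|\det|^{i\tau}$ for $\tau\ne0$, as one sees from the central characters.

\begin{proof}[Proof of Corollary \ref{cor3}]
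Put $y=L(s,\pi)$, $z=L(s,\pi')$ and $\phi=y'/y-z'/z$. Either $y,z$ form an orthonormal system, or $z(s)=y(s+i\tau)$ with $\tau\ne0$. In both cases
\[
y'z-yz'-\phi\,yz=0
\]
is a nontrivial equation to which Theorem \ref{thm2} applies. Hence $T(r,\phi)\gg r\log r$ for all large $r$. As $y/z$ has finite order, $m(r,\phi)=O(\log r)$, and so $N(r,\phi)\gg r\log r$.

The poles of $\phi$ are simple, and they are exactly the zeros and poles of $y/z$. Let $n(r)$ be their number in $|s|\le r$, so that $n(r)\ll r\log r$. For fixed $\lambda\in(0,1)$ and large $r$,
\[
r\log r\ll N(r,\phi)\le N(\lambda r,\phi)+n(r)\log(1/\lambda)\le C\lambda\,r\log r+n(r)\log(1/\lambda),
\]
with $C$ independent of $\lambda$. Taking $\lambda$ small gives $n(r)\gg r\log r$. Only $O(r)$ of these points lie outside the strip $0\le\re s\le1$.
\end{proof}

\end{document}
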